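# Learning Modal Formulas in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which fragments of modal logic can be identified from examples in polynomial time, using membership and equivalence queries. An example is a finite pointed Kripke model. Our main result is that formulas built from literals, $\top$, $\bot$, conjunction, boxes and graded diamonds are learnable in polynomial time, by an algorithm that returns a shortest such formula equivalent to the target. This language contains the description logic $\mathcal{ALE}$, has an NP-hard entailment problem, and does not admit finite characterisations. A second algorithm learns every modal formula in time polynomial in the size of its algebraic normal form. Together they give a dichotomy for the fragments generated by modal operators and finitely many Boolean functions: under a standard cryptographic assumption, such a fragment is efficiently learnable exactly when its propositional part is. We also show that quadratically many examples determine any $\mathcal{ALE}$ formula for a learner that prefers shorter formulas.

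## 1 Introduction

A modal formula divides the finite pointed Kripke models into positive and negative examples. We ask when an unknown formula can be recovered from such examples efficiently. In Angluin's model of exact learning [1], the learner may ask for the label of an example (a *membership query*). It may also propose a formula and receive a counterexample if the proposal is wrong (an *equivalence query*).

This question motivated ten Cate and Koudijs [9] to study *finite characterisations*: finite sets of labelled examples that determine a formula up to equivalence. They showed that $\mathcal L_{\Box,\Diamond,\wedge,\vee}$ admits finite characterisations, necessarily of non-elementary size, and that $\mathcal L_{\Box,\Diamond,\wedge,\bot}$ does not admit them. They suggested that $\mathcal L_{\Box,\Diamond,\wedge,\top}$ might be learnable in polynomial time from membership queries. With Ozaki, they later ruled this out unless P = NP [10]. These results leave two questions about the full model, in which both kinds of query are available:

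1. Can formulas that combine $\Box$, $\Diamond$ and $\wedge$ be learned in polynomial time?
2. Exactly which modal fragments can be learned in polynomial time?

The difficulty in the first question is that boxes constrain the witnesses of diamonds. For instance,
$$\bigwedge_{i=1}^{n}\Box^{i-1}\big(\Diamond\Box^{n-i}p_i\wedge\Diamond\Box^{n-i}q_i\big)$$
entails all $2^n$ formulas $\Diamond^n(r_1\wedge\dots\wedge r_n)$ with $r_i\in\{p_i,q_i\}$. A learner therefore cannot afford to build a canonical model of its target. Nor can it rely on testing entailment, which is NP-complete for $\mathcal{ALE}$ [12].

Nevertheless, the answer is yes, even with $\bot$, atomic negation, several modalities and graded diamonds (Theorem 3.2). The algorithm uses membership queries to evaluate conjunctions of subformulas of the hidden target. Every symbol it writes can be charged to a different symbol of the target.

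We answer the second question for every fragment generated by a finite set of Boolean functions and a set of modal operators (Theorem 3.5). In particular, a fragment considered in [9] is efficiently learnable if and only if it does not contain both $\wedge$ and $\vee$. The positive results are unconditional. The negative ones rest on the cryptographic hardness of learning Boolean formulas.

**Outline.** Section 2 fixes notation. Section 3 states the two learning theorems and derives the dichotomy. Sections 4 and 5 prove those theorems. Section 6 gives consequences, including one for characterising formulas with few examples.

**Related Work.** The closest work is [9, 10] and the survey [5], which treats fragments given by Boolean functions and modal operators and their effective learnability from membership queries. Polynomial-time learners are known for $\mathcal{EL}$, $\mathcal{ELI}$ and conjunctive queries [7, 14], which have no boxes. Without membership queries, already conjunctive queries are hard to learn [8]. Frazier and Pitt [13] learn the description logic CLASSIC, with concept descriptions as examples; it has boxes but no qualified diamonds. To our knowledge, no polynomial-time learner was known for any fragment containing $\Box$, $\Diamond$ and $\wedge$.

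The propositional case of our dichotomy is due to Dalmau [11]; see also [6]. Our negative half is essentially his, and the contribution here is the positive half.

Section 4 borrows two ideas: querying inside a context, as in tree automata learning [18], and moving greedily to an extremal example, as in Angluin's algorithm for monotone DNF [1]. Section 5 is a modal counterpart of the Schapire–Sellie theorem on sparse polynomials [19]. It combines the Hankel matrix method for multiplicity automata [4, 16] with a flat extension argument in the style of [15], which lets us use formulas as hypotheses.

## 2 Preliminaries (Modal Logic)

Fix finite sets $\mathrm{Prop}$ of variables and $A$ of modalities. A *model* is a finite set of points with a valuation and a binary relation $R_a$ for each $a\in A$. We write $R_a[u]$ for the set of $a$-successors of $u$, and $R_a[B]=\bigcup_{u\in B}R_a[u]$. We identify a pointed model with its distinguished point.

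The formula $\Box_a\varphi$ holds at $u$ if all points of $R_a[u]$ satisfy $\varphi$. For $k\ge1$, the formula $\Diamond_a^{\ge k}\varphi$ holds at $u$ if at least $k$ of them do. We call $k$ the *grade* and write $\Diamond_a$ when $k=1$. A formula is *ungraded* if all its grades are 1.

Truth at $u$ depends only on the part of the model reachable from $u$. A *copy* of $u$ is a new point with the same valuation and the same successors. It satisfies the same formulas as $u$.

**Definition 2.1 (Conjunctive Formulas).** The *conjunctive formulas* are given by
$$\varphi::=\top\mid\bot\mid p\mid\neg p\mid\varphi\wedge\varphi\mid\Box_a\varphi\mid\Diamond^{\ge k}_a\varphi .$$
The *size* $\|\varphi\|$ is the number of occurrences of literals and modal operators in $\varphi$. The word "shortest" refers to this measure.

The ungraded conjunctive formulas are a notational variant of $\mathcal{ALE}$.

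**Definition 2.2 (Modal Fragments).** Let $O$ be a finite set of Boolean functions and $\mathsf M\subseteq\{\Diamond,\Box\}$. The fragment $\mathcal L_{O,\mathsf M}$ consists of the ungraded formulas built from variables using the connectives in $O$ and the operators in $\mathsf M$, indexed by $A$. Adding *atomic negation* $\neg_{at}$ means allowing negated variables as well.

Let $\mathsf E$ be the class of Boolean functions that are constants or conjunctions of some of their arguments. Define $\mathsf V$ likewise with disjunctions. Let $\mathsf L$ be the class of affine functions over $\mathbb F_2$.

## 3 Exact Learnability of Modal Formulas

**Definition 3.1 (Efficient Learnability).** A learner is given $\mathrm{Prop}$ and $A$, and can ask two kinds of query about an unknown *target* $\varphi$.

- A *membership query* is a pointed model $u$. The answer says whether $u\models\varphi$.
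- An *equivalence query* is a formula $h$, possibly written with shared subformulas. If $h\equiv\varphi$, the learner stops with output $h$. Otherwise it receives an arbitrary pointed model on which $h$ and $\varphi$ differ.

A language is *efficiently learnable* if some learner stops on every target in the language and has the following running time. At each moment, the time used is polynomial in the length of the target, $|\mathrm{Prop}|+|A|$, and the size of the largest counterexample received so far.

Our main result is the following.

**Theorem 3.2.** *The conjunctive formulas are efficiently learnable, with at most $2(\|\varphi\|+1)^3$ equivalence queries on target $\varphi$. Every hypothesis is a conjunctive formula of size at most $\|\varphi\|$ whose literals and modal operators occur in $\varphi$. The output is a shortest conjunctive formula equivalent to $\varphi$.*

The second result concerns the full ungraded language. We write $\oplus$ for exclusive or.

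**Definition 3.3 (Modal Polynomials).** A *polynomial* is a possibly empty $\oplus$-sum of monomials. A *monomial* is a possibly empty conjunction of variables and of formulas $\Box_a\chi$, at most one for each $a$, where $\chi$ is a polynomial. The *sparsity* of a polynomial is the number of distinct monomials occurring in it, at any depth.

Every ungraded formula is equivalent to a polynomial, by distributivity and the laws
$$\neg\chi\equiv\top\oplus\chi,\qquad \Diamond_a\chi\equiv\top\oplus\Box_a(\top\oplus\chi),\qquad \Box_a\chi\wedge\Box_a\chi'\equiv\Box_a(\chi\wedge\chi').$$

**Theorem 3.4.** *There is a learner that identifies every ungraded modal formula, using polynomials as hypotheses. If the target is equivalent to a polynomial of sparsity at most $s$, where $s\ge1$, it asks $O(s^3)$ equivalence queries. Its running time is polynomial in $s$, $|\mathrm{Prop}|+|A|$, and the size of the largest counterexample received so far.*

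The proofs are in Sections 4 and 5. For the lower bounds we use a theorem of Angluin and Kharitonov [2]: Boolean formulas are not polynomial-time predictable with membership queries, provided that deciding quadratic residuosity modulo a composite, inverting RSA, or factoring Blum integers is intractable. We call this proviso *the cryptographic assumption*.

**Theorem 3.5 (Dichotomy).** *Let $O$ be a finite set of Boolean functions and $\mathsf M\subseteq\{\Diamond,\Box\}$.*

1. *If $O$ is contained in $\mathsf E$, in $\mathsf V$ or in $\mathsf L$, then $\mathcal L_{O,\mathsf M}$ is efficiently learnable, even with atomic negation added.*
2. *Otherwise, under the cryptographic assumption, $\mathcal L_{O,\mathsf M}$ is not efficiently learnable, even with arbitrary polynomial-time evaluable hypotheses. If $\mathsf M\ne\emptyset$, this holds already for one variable and one modality.*

*Proof.* (1) If $O\subseteq\mathsf E$, the target is equivalent to a conjunctive formula of linear length, and Theorem 3.2 applies. If $O\subseteq\mathsf V$, the same holds for the negation of the target, so we negate all labels and hypotheses. If $O\subseteq\mathsf L$, the target is equivalent to a polynomial whose monomials are $\top$, its variables, and one box formula for each of its modal subformulas. Theorem 3.4 then applies.

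(2) The propositional case is Dalmau's [11]; we include an argument. Let $G(x_1,\dots,x_r)$ be a Boolean formula. By Spira's balancing theorem [20], we may assume that it is in negation normal form and has logarithmic depth. Replace each $\neg x_i$ by a new variable $x_i'$ to obtain $G_0$, and put
$$G_1=\Big(G_0\wedge\bigwedge_i(x_i\vee x_i')\Big)\vee\bigvee_i(x_i\wedge x_i'),$$
bracketed to have logarithmic depth. This monotone formula agrees with $G$ when $x_i'=\neg x_i$ for all $i$. Its other values do not depend on $G$.

By Post's classification [17], a set $O$ contained in none of $\mathsf E,\mathsf V,\mathsf L$ defines one of $x\vee(y\wedge z)$, $x\wedge(y\vee z)$ and the ternary majority function. Take new variables $c,d$.

- If $O$ defines $t(x,y,z)=x\vee(y\wedge z)$, translate a variable $x$ as $t(c,x,x)$, conjunction as $t(c,\alpha,\beta)$, and disjunction as $t(\alpha,\beta,\beta)$. This turns $G_1$ into a formula equivalent to $c\vee G_1$.
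- The second case is dual and gives $c\wedge G_1$.
- In the third case, translate $\wedge$ as $\mathrm{maj}(c,\cdot,\cdot)$ and $\vee$ as $\mathrm{maj}(d,\cdot,\cdot)$ to obtain $G_2$. Then $\mathrm{maj}(c,d,G_2)$ equals $G_1$ if $(c,d)=(0,1)$, the dual of $G_1$ if $(c,d)=(1,0)$, and $c$ if $c=d$.

Since the depth is logarithmic, expanding the definitions gives an $O$-formula $G^*$ of polynomial length. Each value of $G^*$ is computable from at most one value of $G$. Conversely, each value of $G$ is the value of $G^*$ at an easily computed assignment.

Run a learner on $G^*$, encoding assignments as one-point models. Answer its membership queries using queries to $G$, and simulate its equivalence queries by sampling as in [1]. This predicts $G$ in polynomial time, contrary to [2].

Finally, if $\heartsuit\in\mathsf M$, replace the $i$-th variable of $G^*$ by $\heartsuit^ip$. Every pointed model determines an assignment to these formulas, and every assignment is realised on a path. The same reduction applies. ∎

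**Corollary 3.6.** *Under the cryptographic assumption, the fragment generated by $C\subseteq\{\wedge,\vee,\Diamond,\Box,\top,\bot,\neg_{at}\}$ is efficiently learnable if and only if $\{\wedge,\vee\}\not\subseteq C$.*

## 4 Learning Conjunctive Formulas via Tests

Fix a conjunctive target $\varphi$ and let $n=\|\varphi\|+1$. The learner keeps a *pool* $P$, the disjoint union of the counterexamples received so far. The points of $P$ are linearly ordered, and new points are appended at the end.

We first show how to compute, using membership queries, a short formula that agrees with $\varphi$ at every point of $P$. We then bound the number of times the pool must be enlarged.

### 4.1 Tests

View $\varphi$ as a tree with a root $\rho$ and one further node for each occurrence of a modal operator. Let $\varphi_\rho=\varphi$. For any other node $y$, let $\varphi_y$ be the scope of its operator. Each $\varphi_y$ is a conjunction of constants, literals, and formulas beginning with a modal operator. The nodes of these operators are the children of $y$. There are at most $n$ nodes.

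For a set $S$ of nodes, we use the following notation.

- $u\models S$ means that $u\models\varphi_y$ for all $y\in S$.
- $\mathrm{lit}(S)$ is the set of literals that are conjuncts of some $\varphi_y$ with $y\in S$.
- $\Box_aS$ is the set of children of nodes in $S$ whose operator is $\Box_a$.
- $\Diamond_aS$ is the set of children of nodes in $S$ whose operator is an $a$-diamond. The grade of such a node $z$ is $k_z$.

When $S$ and $a$ are understood, the *deficit* of a multiset $W$ of points is
$$D(W)=\{z\in\Diamond_aS : \text{fewer than } k_z \text{ members of } W \text{ satisfy } \varphi_z\}.$$
It can only shrink as $W$ grows. We write $+$ for multiset union.

If no $\varphi_y$ with $y\in S$ has the conjunct $\bot$, then
$$u\models S\iff u\models\mathrm{lit}(S)\text{ and, for each }a,\text{ all of }R_a[u]\text{ satisfy }\Box_aS\text{ and }D(R_a[u])=\emptyset.\tag{1}$$

**Definition 4.1 (Test).** A *test for $S$* is a map $\tau$ on pointed models such that $\tau(u)\models\varphi$ if and only if $u\models S$. We say that $u$ *passes* $\tau$ if $\tau(u)\models\varphi$.

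One membership query decides whether $u$ passes $\tau$. The learner will know its tests, but not the sets they test. The identity is a test for $\{\rho\}$.

For a point $f$, let $f[p]$ be a copy of $f$ with the value of $p$ flipped. Let $f[a:=W]$ be a copy of $f$ whose $a$-successors are replaced by new copies of the members of $W$, one for each occurrence.

**Lemma 4.2.** *Let $\tau$ be a test for $S$, and let $f$ pass $\tau$.*

1. *The literal on $p$ that is true at $f$ belongs to $\mathrm{lit}(S)$ if and only if $f[p]$ fails $\tau$. No other literal on $p$ belongs to $\mathrm{lit}(S)$.*
2. *The map $\beta(u)=\tau(f[a:=R_a[f]+u])$ is a test for $\Box_aS$.*
3. *The point $f[a:=W]$ passes $\tau$ if and only if all members of $W$ satisfy $\Box_aS$ and $D(W)=\emptyset$.*

*Proof.* Since $f\models S$, equivalence (1) applies, and $f$ meets all its conditions. Flipping $p$ affects only the literals on $p$. Replacing the $a$-successors affects only the two conditions for $a$. For (2), note that $D(R_a[f]+u)\subseteq D(R_a[f])=\emptyset$. ∎

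Next we construct tests for diamonds. Let $f\in P$ pass a test $\tau$ for $S$, and fix $a$. Put
$$Q=\{w\in P: w\models\Box_aS\},\qquad K=|R_a[f]|.$$
Then $R_a[f]\subseteq Q$, and $k_z\le K$ for all $z\in\Diamond_aS$.

Suppose that a set $W\subseteq Q$ has nonempty deficit. To *saturate* it, go through the points $w\in Q$ in order. Keep adding copies of $w$ to $W$ as long as its multiplicity is below $K$ and $D(W+w)\neq\emptyset$. Lemma 4.2(3) decides the latter condition.

For the resulting multiset $W$, let $Z$ be the set of points of $Q$ with multiplicity below $K$. Let $k$ be one plus the total multiplicity of the points of $Z$, and define
$$\delta(u)=\tau(f[a:=W+u]).$$

**Lemma 4.3.** *After saturation, $Z$ and $D(W)$ are nonempty, and*
$$D(W)=\{z\in\Diamond_aS : k_z=k\text{ and }\{w\in Q:w\models\varphi_z\}=Z\}.$$
*Moreover, $\delta$ is a test for $\Box_aS\cup D(W)$, and the pool points that pass it are those in $Z$.*

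*Proof.* The deficit stays nonempty by construction. Let $z\in D(W)$. No point of multiplicity $K$ satisfies $\varphi_z$, because $k_z\le K$. Some $a$-successor of $f$ does satisfy $\varphi_z$, so $Z\neq\emptyset$.

Let $w\in Z$. When we finished with $w$, one more copy would have emptied the deficit. Since $W$ has only grown, $D(W+w)=\emptyset$. Hence $w\models\varphi_z$, and exactly $k_z-1$ members of $W$ satisfy $\varphi_z$.

So $\varphi_z$ defines $Z$ within $Q$, and $k_z=k$. Conversely, a node with these two properties has only $k-1$ witnesses in $W$, and so belongs to $D(W)$.

Each node of $D(W)$ lacks exactly one witness. The claims about $\delta$ now follow from Lemma 4.2(3). ∎

### 4.2 Construction of Short Hypotheses

The procedure $\mathrm{Fit}(\tau,B)$ receives a test $\tau$ for some set $S$ and a set $B\subseteq P$. Its output need only agree with $\tau$ on $B$. This freedom lets it omit, under a diamond, everything that the boxes already guarantee.

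> **Procedure $\mathrm{Fit}(\tau,B)$**
>
> 1. If no point of $P$ passes $\tau$, return $\bot$. Otherwise, let $f$ be the first point that does. Call it the *anchor*.
> 2. Output the literals of $\mathrm{lit}(S)$ that are false at some point of $B$.
> 3. For each $a\in A$, form the test $\beta$ of Lemma 4.2(2), and compute the set $Q$ of pool points that pass it.
>    - **(Box call)** If $R_a[B]\not\subseteq Q$, output $\Box_a\mathrm{Fit}(\beta,R_a[B])$.
>    - **(Diamond calls)** Go through the points $t\in B$ in order. Select $t$ if $R_a[t]\subseteq Q$, $D(R_a[t])\ne\emptyset$, and $|R_a[t]\cap Z'|\ge k'$ for every pair $(k',Z')$ produced earlier in this loop. If $t$ is selected, saturate $R_a[t]$ to produce $W,k,Z,\delta$, and output $\Diamond_a^{\ge k}\mathrm{Fit}(\delta,Q)$.
> 4. Return the conjunction of the outputs, or $\top$ if there are none.

By Lemma 4.2, all steps can be carried out with membership queries. The hypothesis for the pool $P$ is $h_P=\mathrm{Fit}(\mathrm{id},P)$.

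For the analysis, we assign sets of nodes $N(x)\subseteq S(x)$ to each call $x$. Intuitively, $x$ is responsible for the nodes in $N(x)$. For the initial call, both sets are $\{\rho\}$. For a call $x'$ made by $x$, they are as follows.

| Call $x'$ | $S(x')$ | $N(x')$ |
|---|---|---|
| box call | $\Box_aS(x)$ | $\Box_aN(x)$ |
| diamond call | $\Box_aS(x)\cup D(W)$ | $D(W)$ |

By Lemmas 4.2 and 4.3, the first argument of each call $x$ is a test for $S(x)$.

**Lemma 4.4.** *Let $x$ be a call with arguments $(\tau,B)$.*

1. *The set $N(x)$ is nonempty, and every point of $B$ satisfies $S(x)\setminus N(x)$.*
2. *For the calls $x'$ made by $x$, the sets $N(x')$ are pairwise disjoint and consist of children of nodes in $N(x)$.*
3. *Every literal output by $x$ belongs to $\mathrm{lit}(N(x))$.*

*Consequently, there are at most $n$ calls, $\|h_P\|\le\|\varphi\|$, and all literals and modal operators of $h_P$ occur in $\varphi$.*

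*Proof.* Write $S=S(x)$ and $N=N(x)$. Claim (1) holds for the initial call. Assume it for $x$.

Every point of $R_a[B]$ satisfies $\Box_a(S\setminus N)=\Box_aS\setminus\Box_aN$. If a box call is made, one of these points fails $\Box_aS$, so $\Box_aN\ne\emptyset$. For a diamond call, $D(W)\neq\emptyset$ and all points of $Q$ satisfy $\Box_aS$. This proves (1) by induction, and (3) follows from (1).

For (2), consider a selected point $t$. Since $t\models S\setminus N$,
$$D(W)\subseteq D(R_a[t])\subseteq\Diamond_aN.$$
Let $W',k',Z'$ come from an earlier call in the same loop. The point $t$ has at least $k'$ $a$-successors in $Z'$. By Lemma 4.3, $D(R_a[t])$ is disjoint from $D(W')$, and hence so is $D(W)$. Calls of different kinds, or for different modalities, concern different children. This proves (2).

Because the nodes form a tree, (2) implies that the sets $N(x)$ of all calls are pairwise disjoint. Charge the operator in front of each non-initial call $x$ to a node of $N(x)$, which carries the same operator. Charge each literal output by $x$ to an occurrence of it in $N(x)$. No occurrence is charged twice. ∎

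**Lemma 4.5.** *A point of $B$ satisfies $\mathrm{Fit}(\tau,B)$ if and only if it passes $\tau$. In particular, $h_P$ agrees with $\varphi$ on $P$.*

*Proof.* We use induction from the innermost calls. The claim is clear if there is no anchor. Otherwise let $t\in B$, and check the conditions in (1).

The point $t$ satisfies the literals output if and only if it satisfies $\mathrm{lit}(S)$. Fix $a$. By induction, the box conjunct holds at $t$ if and only if $R_a[t]\subseteq Q$. If there is no box conjunct, this inclusion holds anyway.

Assume now that $R_a[t]\subseteq Q$. By induction and Lemma 4.3, the diamond conjunct belonging to $W,k,Z$ holds at $t$ if and only if $|R_a[t]\cap Z|\ge k$. This is equivalent to $D(W)\cap D(R_a[t])=\emptyset$.

So if $D(R_a[t])=\emptyset$, all diamond conjuncts for $a$ hold at $t$. If not, then either an earlier one fails at $t$, or $t$ is selected. In the latter case $\emptyset\ne D(W)\subseteq D(R_a[t])$, and the new conjunct fails at $t$. ∎

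**Example 4.6.** Let $\varphi=\Diamond p\wedge\Diamond q\wedge\Box r$. Suppose the pool is a single edge from a point labelled $\emptyset$ to a point labelled $\{p,q,r\}$. The second point is selected, and saturation leaves both diamonds in the deficit. The hypothesis is $\Diamond\top$.

Add a second edge, from a point labelled $\emptyset$ to a point labelled $\{p,r\}$. Saturation now adds the latter point and leaves only $\Diamond q$ in the deficit. The hypothesis becomes $\Diamond q$. The literal $r$ is omitted because it holds throughout $Q$.

### 4.3 The Number of Counterexamples

A new counterexample can change a call near the root, and with it all the calls below. We therefore measure progress on the nodes of the target.

**Definition 4.7.** For a pool $P$, define a set $S_P(y)$ for each node $y$. Put $S_P(\rho)=\{\rho\}$. Let $y$ be a child of $y'$, and write $S=S_P(y')$.

- If $y$ is a $\Box_a$-node, then $S_P(y)=\Box_aS$.
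- If $y$ is an $a$-diamond node, then $S_P(y)$ consists of $\Box_aS$ and all $z\in\Diamond_aS$ such that $k_z=k_y$ and $\varphi_z,\varphi_y$ agree on $\{w\in P:w\models\Box_aS\}$.

**Lemma 4.8.**

1. *In the computation of $h_P$, we have $S(x)=S_P(y)$ for every call $x$ and every $y\in N(x)$.*
2. *If $P'$ is obtained by adding a counterexample to $P$, then $S_{P'}(y)\subseteq S_P(y)$ for all $y$.*

*Proof.* (1) This is clear for the initial call. Let $x$ make the call $x'$, and let $y\in N(x')$. By Lemma 4.4, the parent $y'$ of $y$ lies in $N(x)$, so $S(x)=S_P(y')$ by induction. For a box call the claim is then immediate. For a diamond call it follows from the description of $D(W)$ in Lemma 4.3.

(2) Use induction on the depth of $y$. If $S_{P'}(y')\subseteq S_P(y')$, then the same inclusion holds for their sets of box children and of diamond children. Moreover,
$$\{w\in P:w\models\Box_aS_P(y')\}\subseteq\{w\in P':w\models\Box_aS_{P'}(y')\}.$$
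So agreement of $\varphi_z$ and $\varphi_y$ is required on at least the same points as before. ∎

The *weight* of a pool $P$ is the sum of three numbers from the computation of $h_P$: the number of calls, the number of calls with an anchor, and the number of literals output. By Lemma 4.4 it lies between $1$ and $2n$.

**Lemma 4.9.** *Let $P'$ be obtained from $P$ by adding a counterexample to $h_P$. If $S_{P'}(y)=S_P(y)$ for all $y$, then $P'$ has greater weight than $P$.*

*Proof.* Speak of *old* and *new* calls for the computations of $h_P$ and $h_{P'}$. An old call $x$ with arguments $(\tau,B)$ *matches* a new call $x'$ with arguments $(\tau',B')$ if $S(x)=S(x')$ and $B'\cap P=B$. The initial calls match.

Suppose that $x$ matches $x'$ and that $x$ has an anchor. Write $S=S(x)$. Since old points come first, $x'$ has the same anchor. Since $B\subseteq B'$, it outputs every literal that $x$ does.

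Fix $a$. We have $Q'\cap P=Q$. There are no edges between old and new points, so also $R_a[B']\cap P=R_a[B]$. Hence if $x$ makes a box call, $x'$ makes a matching one.

The new diamond loop begins with the points of $B$. We show, by induction along $B$, that both loops select the same points and obtain the same deficits after saturation. By Lemma 4.3, equal deficits give equal grades and sets $Z,Z'$ with $Z'\cap P=Z$. So the induction hypothesis implies that the next point $t\in B$ is selected in both loops or in neither.

Suppose $t$ is selected. The two saturations have the same bound $K$ and proceed identically through $Q$. The new one then continues through $Q'\setminus P$. Their results therefore satisfy $\emptyset\ne D(W')\subseteq D(W)$. Choose $y\in D(W')$. Lemma 4.8(1), applied to both computations, gives
$$\Box_aS\cup D(W')=S_{P'}(y)=S_P(y)=\Box_aS\cup D(W).$$
Thus $D(W')=D(W)$. The two diamond calls match and have the same grade.

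We obtain an embedding of the old tree of calls into the new one, which preserves operators, the presence of an anchor, and the literals output. So the weight does not decrease. If it stayed the same, $h_{P'}$ would equal $h_P$ up to the order of conjuncts. This is impossible, since $h_{P'}$ classifies the counterexample correctly by Lemma 4.5. ∎

*Proof of Theorem 3.2.* Start with the empty pool. Repeatedly compute $h_P$, submit it, and add the counterexample to $P$.

The number $\sum_y|S_P(y)|$ lies between $1$ and $n^2$, and by Lemma 4.8(2) it never increases. While it is constant, so are all the sets $S_P(y)$. By Lemma 4.9, this lasts for at most $2n$ rounds. Hence there are at most $2n^3$ equivalence queries.

If the counterexamples so far have at most $m$ points each, then $|P|\le2n^3m$. A round makes at most $n$ calls. Each call asks polynomially many membership queries in $|P|$, $|\mathrm{Prop}|$ and $|A|$. Each query is built over one copy of $P$ by adding at most $n+1$ layers, each with at most $|P|^2+2$ new points. So the running time is polynomial.

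Lemma 4.4 gives the claims about hypotheses. Finally, a run on $\varphi$ is also a run on every equivalent conjunctive formula $\psi$. So the output has size at most $\|\psi\|$ for every such $\psi$. ∎

## 5 Learning Modal Polynomials via Flat Extensions

In this section truth values are elements of $\mathbb F_2$, and formulas are functions from pointed models to $\mathbb F_2$. We first solve a problem that corresponds to one modal level.

### 5.1 Sums of Products

Let $\Gamma$ be a set, and let $F$ be defined on its finite subsets by
$$F(W)=\sum_{i=1}^m\prod_{w\in W}\gamma_i(w),$$
where $m$ and the functions $\gamma_i:\Gamma\to\mathbb F_2$ are unknown.

**Lemma 5.1.** *With an oracle for $F$, one can maintain a family $\mathcal R$ of at most $m$ finite sets and a hypothesis*
$$H(W)=\sum_{j=1}^{|\mathcal R|}\prod_{w\in W}g_j(w),$$
*where each $g_j$ is an explicitly given sum of functions $w\mapsto F(R\cup\{w\})$ with $R\in\mathcal R$. The hypothesis is updated whenever a set $W$ with $H(W)\ne F(W)$ is supplied, and at most $m$ updates occur. The time used is polynomial in $m$ and the sizes of the supplied sets, and only elements of those sets occur in queries.*

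*Proof.* Let $x_W\in\mathbb F_2^m$ have coordinates $\prod_{w\in W}\gamma_i(w)$, and write $x_w$ for $x_{\{w\}}$. Juxtaposition denotes the coordinatewise product, and $\cdot$ denotes the dot product. Then
$$x_Wx_{W'}=x_{W\cup W'},\qquad x_W\cdot x_{W'}=F(W\cup W').$$
So we can compute dot products of these vectors without knowing their coordinates.

*The data.* We keep families $\mathcal R\subseteq\mathcal T$ with two invariants.

- $\mathcal T$ contains $\emptyset$, and each of its other members is obtained from a member by adding one element.
- The matrix $(x_R\cdot x_{R'})_{R,R'\in\mathcal R}$ is invertible.

Initially $\mathcal R=\emptyset$ and $\mathcal T=\{\emptyset\}$. The dot product is nondegenerate on $E=\mathrm{span}\{x_R:R\in\mathcal R\}$, so there is an orthogonal projection $\pi$ onto $E$. We compute $\pi x_W$ in the basis $(x_R)$ from the values $F(W\cup R)$.

Let $\Gamma_0=\bigcup\mathcal T$ and $\mathcal T^+=\mathcal T\cup\{T\cup\{w\}:T\in\mathcal T,\ w\in\Gamma_0\}$. Call the data *flat* if
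$$x_T\cdot x_{T'}=\pi x_T\cdot\pi x_{T'}\qquad\text{for all }T,T'\in\mathcal T^+.$$

Suppose this fails for $T,T'$. Then $y=x_T-\pi x_T$ and $y'=x_{T'}-\pi x_{T'}$ are orthogonal to $E$ and satisfy $y\cdot y'=1$. If $y\cdot y=1$, add $T$ to both $\mathcal R$ and $\mathcal T$. Otherwise, if $y'\cdot y'=1$, add $T'$. If neither holds, add both. In each case $E$ grows by a nondegenerate orthogonal summand, and the invariants are preserved. There are at most $m$ such steps in total, so we can always restore flatness.

*The hypothesis.* Assume flatness. For $w\in\Gamma_0$, define $L_w:E\to E$ by $L_we=\pi(x_we)$. For $e,e'\in E$ we have $L_we\cdot e'=x_we\cdot e'$, so $L_w$ is self-adjoint. Flatness and bilinearity give
$$L_{w'}L_we\cdot e'=L_we\cdot L_{w'}e'=x_wx_{w'}e\cdot e'.$$
Since $x_wx_w=x_w$, the maps $L_w$ are commuting idempotents. Hence $E$ is the orthogonal direct sum of their joint eigenspaces.

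For $T\in\mathcal T$, $w\in\Gamma_0$ and $e\in E$, flatness also gives
$$x_{T\cup\{w\}}\cdot e=x_T\cdot x_we=\pi x_T\cdot L_we=L_w\pi x_T\cdot e.$$
By the first invariant and induction,
$$\pi x_T=\Big(\prod_{w\in T}L_w\Big)\pi x_\emptyset\qquad(T\in\mathcal T).\tag{2}$$

Let $e_1,\dots,e_r$ be the nonzero components of $\pi x_\emptyset$ in the joint eigenspaces. By (2), their span contains $x_R$ for every $R\in\mathcal R$. So they form an orthogonal basis of $E$, the nonzero joint eigenspaces are lines, and $r=|\mathcal R|$. Nondegeneracy gives $e_j\cdot e_j=1$.

Define $g_j(w)=x_w\cdot e_j$ for all $w\in\Gamma$. This has the required form, since $e_j$ is a sum of vectors $x_R$. For $w\in\Gamma_0$, the eigenvalue of $L_w$ on $e_j$ is
$$L_we_j\cdot e_j=x_w\cdot e_je_j=g_j(w).$$
By flatness and (2), $F(T)=\pi x_T\cdot\pi x_\emptyset=H(T)$ for all $T\in\mathcal T$.

*Updates.* Given $W$ with $H(W)\ne F(W)$, add a maximal chain from $\emptyset$ to $W$ to $\mathcal T$, and restore flatness. If $E$ did not grow, the old maps $L_w$ would be unchanged. Their joint eigenspaces are lines and cannot split further, so the $e_j$ and $H$ would be unchanged too. But now $W\in\mathcal T$, so $H(W)=F(W)$, a contradiction. Thus every update increases $\dim E\le m$.

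All computations are linear algebra on matrices of polynomial size. ∎

### 5.2 Combining the Levels

An *item* is either a variable or a pair $(a,u)$ of a modality and a pointed model. For a finite set $W$ of items, let $\langle W\rangle$ be a new point at which exactly the variables in $W$ are false, and whose $a$-successors are the points $u$ with $(a,u)\in W$.

Let $I(u)$ consist of the variables false at $u$ and the pairs $(a,w)$ with $w\in R_a[u]$. Then $\langle I(u)\rangle$ is a copy of $u$. Every monomial $\mu$ satisfies
$$\mu(\langle W\rangle)=\prod_{w\in W}\mu(\langle\{w\}\rangle).\tag{3}$$

*Proof of Theorem 3.4.* We may assume that the target $\varphi$ is a polynomial of sparsity at most $s$. Its modal depth $d$ is at most $s$. Let $V_i$ be the space spanned by the constant function $1$ and the monomials of $\varphi$ of modal depth at most $d-i$. Thus $V_i\subseteq V_0$, $\dim V_0\le s+1$, and $V_{d+1}$ contains only constants.

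For $f\in V_i$, put $F_f(W)=f(\langle W\rangle)$. By (3), Lemma 5.1 applies to $F_f$ with $m\le s+1$. Also by (3), each function
$$f_{R,a}(u)=F_f(R\cup\{(a,u)\})$$
belongs to $V_{i+1}$. Indeed, a monomial with conjunct $\Box_a\chi$ contributes a scalar multiple of $\chi$, and any other monomial contributes a constant.

*The data.* The learner keeps a set $P$ of points, initially empty, and sets $\mathcal B_i\subseteq V_i$. Initially $\mathcal B_0=\{\varphi\}$ and the other sets are empty. For each $f\in\mathcal B_i$ it runs the algorithm of Lemma 5.1 on $F_f$, with data $\mathcal R_f$, $g_{f,j}$ and $H_f$. Every member of $\mathcal B_{i+1}$ will have the form $f_{R,a}$ with $f\in\mathcal B_i$. So each stored function can be evaluated by one membership query.

*The hypothesis.* Before each equivalence query, go through $i=0,1,\dots$ until $\mathcal B_i$ is empty. For every $f\in\mathcal B_i$, $R\in\mathcal R_f$ and $a\in A$, add $f_{R,a}$ to $\mathcal B_{i+1}$ unless it agrees on $P$ with a sum of members of $\{1\}\cup\mathcal B_{i+1}$. This keeps $\{1\}\cup\mathcal B_{i+1}$ linearly independent. Hence $|\mathcal B_i|\le s$ for all $i$, and $\mathcal B_{d+1}=\emptyset$.

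For $f\in\mathcal B_i$, each function $u\mapsto g_{f,j}(a,u)$ now agrees on $P$ with a sum $\tilde g_{f,j,a}$ of members of $\{1\}\cup\mathcal B_{i+1}$. Starting from the last level, define
$$h_f=\bigoplus_j\Big(\bigwedge_{p\,:\,g_{f,j}(p)=0}p\ \wedge\ \bigwedge_{a\in A}\Box_a h_{f,j,a}\Big).$$
Here $h_{f,j,a}$ is obtained from the sum $\tilde g_{f,j,a}$ by replacing $1$ with $\top$ and each $f'\in\mathcal B_{i+1}$ with $h_{f'}$. Submit $h_\varphi$, which has polynomial size when subformulas are shared.

*Updates.* Given a counterexample $M$, find the largest $i$ such that $h_f(u)\ne f(u)$ for some $f\in\mathcal B_i$ and some point $u$ of $M$. By maximality, each $h_{f,j,a}$ agrees with $\tilde g_{f,j,a}$ throughout $M$. There are two cases.

- Suppose $\tilde g_{f,j,a}(w)\ne g_{f,j}(a,w)$ for some $j$, some $a$ and some point $w$ of $M$. Add $w$ to $P$. The difference of the two functions lies in $V_0$ and vanishes on the old set $P$, but not at $w$. So the dimension of the space of restrictions $V_0|_P$ increases. This happens at most $s+1$ times.
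- Otherwise $H_f(I(u))=h_f(u)\ne f(u)=F_f(I(u))$. Supply $I(u)$ to the algorithm for $F_f$. This happens at most $s+1$ times for each of the at most $1+sd$ stored functions.

So there are $O(s^3)$ equivalence queries. Every membership query consists of the counterexamples received so far and at most $d+1$ new points. The running time is therefore polynomial. ∎

## 6 Further Results

### 6.1 Characterising Formulas among the Shortest Ones

The ungraded conjunctive formulas do not admit finite characterisations [9]. The situation changes if the reader of the examples prefers shorter formulas, a form of teaching studied by Balbach [3].

**Theorem 6.1.** *Every ungraded conjunctive formula $\varphi$ fits a set of $O((\|\varphi\|+1)^2)$ labelled examples such that every shortest ungraded conjunctive formula fitting them is equivalent to $\varphi$.*

*Proof.* If $\varphi\equiv\bot$, one negative example suffices. Otherwise consider the computation of the learner's final hypothesis $h\equiv\varphi$. For each call $(\tau,B)$ with anchor $f$, record the following examples.

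1. The positive example $\tau(f)$, and the negative example $\tau(f[p])$ for each variable $p$ whose literal is output.
2. For each box call it makes, the negative example $\beta(u)$ for one $u\in R_a[B]\setminus Q$.
3. For each $a$ for which it makes diamond calls:
   - the positive example $\tau(f[a:=Q])$;
   - the negative example $\tau(f[a:=W])$ for each saturated multiset $W$;
   - the positive example $\tau(f[a:=W+W'])$ for any two different such multisets.

The last labels are correct because, with all grades equal to 1, we have $D(W+W')=D(W)\cap D(W')$, which is empty by Lemma 4.4. That lemma also bounds the number of examples.

Let $\psi$ be an ungraded conjunctive formula that fits these examples. Keep the same calls and maps, but define $S(x)$ and $N(x)$ in the tree of $\psi$, by the table in Section 4.2. We check inductively that the map of each call $x$ is a test for $S(x)$ relative to $\psi$, and that Lemma 4.4(1)–(3) hold.

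By item 1, the anchor satisfies $S(x)$, so Lemma 4.2 applies and the literals output belong to $\mathrm{lit}(S(x))$. Each fails somewhere in $B$, so they belong to $\mathrm{lit}(N(x))$. All points of $R_a[B]$ satisfy $\Box_aS(x)\setminus\Box_aN(x)$. Item 2 therefore makes $\Box_aN(x)$ nonempty whenever there is a box call.

By item 3, all points of $Q$ satisfy $\Box_aS(x)$, and the deficits $D(W)$ are nonempty and pairwise disjoint. They lie in $\Diamond_aN(x)$, because $W$ contains $R_a[t]$ for some $t\in B$. Since all grades are 1, $\delta$ is a test for $\Box_aS(x)\cup D(W)$. This completes the induction.

The charging argument of Lemma 4.4 now gives $\|h\|\le\|\psi\|$. If $\psi$ is a shortest fitting formula, equality holds. The sets $N(x)$ are then singletons that exhaust the nodes of $\psi$. They identify the trees of $h$ and $\psi$, with the same operators and literals.

It remains to compare occurrences of $\bot$. If a call has an anchor, its node in $\psi$ has no conjunct $\bot$. A call without an anchor is a box call, by Lemma 4.3. Its node is a leaf without literals and is falsified by the point in item 2, so it has the conjunct $\bot$. Hence $\psi\equiv h\equiv\varphi$. ∎

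The theorem bounds the number of examples only. Their size can be exponential: replacing $q_i$ by $\neg p_i$ in the formula of Section 1 gives a satisfiable formula all of whose models have at least $2^n$ points.

### 6.2 Proper Learning and PAC Learning

**Corollary 6.2.** *Both $\mathcal{ALE}$ and $\mathcal L_{\Box,\Diamond,\wedge,\top}$ are efficiently learnable with hypotheses from the language itself. Both are polynomial-time PAC learnable with membership queries.*

*Proof.* For $\mathcal{ALE}$, the first claim is part of Theorem 3.2. For $\mathcal L_{\Box,\Diamond,\wedge,\top}$, start the pool with one point that satisfies every variable and has an $a$-loop for every $a$. This point passes every test, so no call returns $\bot$. The analysis is unchanged. The PAC claim follows from Angluin's simulation of equivalence queries by sampling [1]. ∎

## 7 Conclusion

With membership and equivalence queries, modal operators do not move the boundary of efficient learnability for Boolean bases. The conjunctive, disjunctive and affine fragments remain learnable, and all others are cryptographically hard. This boundary differs from the one for finite characterisations in both directions. The fragment $\mathcal L_{\Box,\Diamond,\wedge,\bot}$ is efficiently learnable without admitting them, while $\mathcal L_{\Box,\Diamond,\wedge,\vee}$ admits them and is hard to learn.

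Our tests place new points above existing ones and leave the truth values below unchanged. This fails with converse modalities, and it can lead out of a restricted frame class or violate an ontology. Whether conjunctive formulas remain efficiently learnable in those settings is left open.
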